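# Best possible accuracy of the block bootstrap with empirical block lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard block length selectors for the moving block bootstrap (MBB) estimate the deterministic block length with the smallest mean squared error (MSE). For variance estimation, that block length gives an MSE of order $n^{-2/3}$, where $n$ is the sample size. We show that a data-dependent block length can do better by a power of $n$, and we determine the limit. Over all selectors with values between $n^\kappa$ and $n^\gamma$, where $0<\kappa<1/3<\gamma<1$, the smallest MSE has exact order $n^{-(7+3\gamma)/12}$. The exponent increases to $5/6$ as $\gamma\uparrow1$, and it comes from the persistence exponent $1/4$ of integrated Brownian motion. A general selector, which uses no bias or variance formulas, attains the smallest MSE including its constant. With this selector, the error of the unmodified MBB is $O_p(n^{-1/2+\varepsilon})$ instead of order $n^{-1/3}$. Corresponding results are proved for biases, distribution functions and quantiles.

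## 1. Introduction

A block bootstrap requires a block length, and block lengths are usually judged by the MSE they produce. Let $\hat\varphi_n(\ell)$ be the MBB estimator [15, 18], with blocks of length $\ell$, of a functional $\varphi_n$ of the sampling distribution of a statistic. For the common functionals there are constants $a,r,B_0,V_0$ such that

$$
\mathrm{MSE}_n(\ell)\equiv \mathrm E\{\hat\varphi_n(\ell)-\varphi_n\}^2\sim n^{-2a}\Big(\frac{B_0^2}{\ell^2}+V_0\frac{\ell^r}{n}\Big);\tag{1.1}
$$

see [10, 16]. The minimizer $\ell_n^{\rm opt}$ of the MSE is then asymptotic to

$$
\ell_n^0=\{2B_0^2n/(rV_0)\}^{1/(r+2)}.\tag{1.2}
$$

At this length, the error is of order $n^{-1/3}$ for a normalized variance and $n^{-3/4}$ for a standardized distribution function. These are customarily quoted as the optimal rates of the MBB.

Empirical selectors have accordingly been built to estimate $\ell_n^{\rm opt}$. The subsampling method of Hall, Horowitz and Jing [10] (HHJ) and the non-parametric plug-in method of Lahiri, Furukawa and Lee [17] (NPPI) are *general*, in that they need no formulas for $B_0$ and $V_0$. The plug-in methods of Bühlmann and Künsch [5] (BK) and Politis and White [24, 21] (PW) are specific to variances. Nordman and Lahiri [19] compared the four for variance estimation. They reported relative errors $O_p(n^{-1/6})$, $O_p(n^{-2/7})$, $O_p(n^{-2/7})$ and $O_p(n^{-1/3})$, respectively, as estimators of $\ell_n^{\rm opt}$.

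The purpose of a selector, however, is to make the bootstrap accurate, and $\ell_n^{\rm opt}$ is optimal only among lengths that ignore the data. Here we ask how accurate the MBB can be under *any* selector, and whether a general selector can reach that accuracy.

We first show that, for variance estimation,

$$
\inf_{\hat\ell}\ \mathrm E\{\hat\varphi_n(\hat\ell)-\varphi_n\}^2\asymp n^{-(7+3\gamma)/12},\tag{1.3}
$$

where the infimum is over all random block lengths in $[n^\kappa,n^\gamma]$. The lower bound applies to each fixed process, and even to selectors that know $\varphi_n$. In contrast, every consistent estimator of $\ell_n^{\rm opt}$ leaves the MSE at order $n^{-2/3}$ or larger. Thus all four methods above are suboptimal, by a power of $n$, under the criterion for which they were designed.

Next, we give a general selector whose MSE is asymptotically equal to the infimum in (1.3). It takes the first block length at which the MBB estimator crosses a pilot value extrapolated from short blocks. With this length, the whole bootstrap distribution estimates the sampling distribution at a rate arbitrarily close to $n^{-1/2}$. The same rule is asymptotically optimal for biases and, over a shorter range of lengths, for distribution functions and quantiles. For the standardized distribution function of a mean, it reduces the error from order $n^{-3/4}$ to $O_p(n^{-7/8+\varepsilon})$.

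The mechanism is as follows. Apart from edge effects, $\ell$ times the MBB variance estimator is a twice-summed sequence of sample autocovariances, whose errors at large lags resemble white noise. As a function of $\ell$, it therefore fluctuates like integrated Brownian motion. In most samples the fluctuation cancels the bias at some block length, and this length can be located from the data. The best MSE is determined by the rare samples in which no cancellation occurs.

Several ingredients have precedents. In density estimation, the bandwidth was treated as the index of a process by Krieger and Pickands [14], loss-minimizing bandwidths were studied in [11, 6], and deterministic bandwidths that annihilate the bias in [12]. Our pilot is a Richardson extrapolation, as in [4, 23]. The persistence exponent $1/4$ is due to Goldman [8], Sinai [25] and Isozaki and Watanabe [13]; see the survey [2]. We couple through Zaitsev's inequality [27, 3], and remove a moving boundary by a change of measure as in [1]. To our knowledge, it has not previously been shown that a selector can improve the convergence rate of the MBB.

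Section 2 describes the functionals and the selector. Section 3 gives the conditions and a uniform approximation of the bootstrap error. Sections 4 and 5 treat the best possible MSE and its attainment. Section 6 compares the methods, and Section 7 contains the proofs.

## 2. Preliminaries

### 2.1. MBB estimators and optimal block length

Let $X_1,\dots,X_n$ come from a stationary $\mathbb R^d$-valued process with mean $\mu$. We use the smooth function model, with $H:\mathbb R^d\to\mathbb R$ and $T_n=\sqrt n\{H(\bar X_n)-H(\mu)\}$. The MBB draws $k=\lfloor n/\ell\rfloor$ blocks, independently and uniformly, from the $N=n-\ell+1$ overlapping blocks of length $\ell$. If $\bar X_n^*$ is the mean of the $n_1=k\ell$ resampled values, the bootstrap version of $T_n$ is

$$T_n^*=\sqrt{n_1}\{H(\bar X_n^*)-H(\mathrm E_*\bar X_n^*)\}.$$

We consider five functionals. In each case, $\hat\varphi_n(\ell)$ is obtained by replacing $(T_n,n,P)$ with $(T_n^*,n_1,P_*)$, with the convention $0/0=0$.

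| Case | $\varphi_n$ | $a$ | $r$ | $\gamma_0$ |
|---|---|---|---|---|
| 1. Variance | $\operatorname{Var}T_n$ | $0$ | $1$ | $1$ |
| 2. Bias | $\sqrt n\,\mathrm ET_n$ | $0$ | $1$ | $1$ |
| 3. Distribution function | $P(T_n\le x_0)$, $x_0\ne0$ | $0$ | $1$ | $2/3$ |
| 4. Quantile | $u_0$-quantile of $T_n$, $u_0\in(0,1)\setminus\{1/2\}$ | $0$ | $1$ | $2/3$ |
| 5. Standardized mean ($d=1$, $H(x)=x$) | $P(T_n/\sqrt{\operatorname{Var}T_n}\le x_0)$, $x_0^2\ne1$ | $1/2$ | $2$ | $1/2$ |

The constant $\gamma_0$ is used in Sections 4 and 5. Fix $0<\kappa<1/(r+2)<\gamma<1$ and put

$$
\mathcal L_n=\{\ell\in\mathbb N:n^\kappa\le\ell\le n^\gamma\},\qquad L_n=\lfloor n^\gamma\rfloor,\qquad \Lambda_n=L_n/\ell_n^0 .
$$

Let $\ell_n^{\rm opt}$ minimize $\mathrm{MSE}_n$ over $\mathcal L_n$. A *selector* is any random element of $\mathcal L_n$.

### 2.2. The crossing method

Fix an integer $J\ge3$, let $\ell_1=\lceil n^{1/(2J+1)}\rceil$, and define the pilot

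$$
\tilde\varphi_n=\sum_{i=1}^Jw_i\,\hat\varphi_n(i\ell_1),\qquad w_i=\frac{(-1)^{J-i}\,i^J}{i!\,(J-i)!}.\tag{2.1}
$$

The weights satisfy $\sum_iw_i=1$ and $\sum_iw_ii^{-j}=0$ for $1\le j<J$. For $J=3$ they are $1/2,\,-4,\,9/2$.

Let $D_n(\ell)=\hat\varphi_n(\ell)-\tilde\varphi_n$ and $\ell_-=\min\mathcal L_n$. The *crossing selector* is

$$
\hat\ell_n=\min\{\ell\in\mathcal L_n:D_n(\ell)D_n(\ell_-)\le0\}.\tag{2.2}
$$

If this set is empty, $\hat\ell_n$ is the smallest minimizer of $|D_n|$ over $\mathcal L_n$. The rule uses only the values $\hat\varphi_n(\ell)$. Unlike HHJ and NPPI, it does not involve the exponent $r$.

#### 2.2.1. An oracle block length

An oracle who saw both the data and $\varphi_n$ would minimize $|\hat\varphi_n(\ell)-\varphi_n|$ in each sample. Its risk is

$$
\mathcal R_n=\mathrm E\min_{\ell\in\mathcal L_n}\{\hat\varphi_n(\ell)-\varphi_n\}^2 .
$$

This is the smallest MSE of any selector. In $\mathrm{MSE}_n(\ell_n^{\rm opt})$, the minimum and the expectation are taken in the opposite order.

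## 3. Results on uniform approximation of the bootstrap error

### 3.1. Assumptions

**Condition D.** $H$ is three times continuously differentiable, and its third derivatives grow at most polynomially.

**Condition M.** All moments of $X_1$ are finite, and the strong mixing coefficients satisfy $\alpha(j)\le Ce^{-cj}$ for some $C,c>0$.

Let $\nabla$ be the gradient of $H$ at $\mu$, and put

$$
\Sigma=\sum_{j\in\mathbb Z}\operatorname{Cov}(X_0,X_j),\quad \Gamma=\sum_{j\in\mathbb Z}|j|\operatorname{Cov}(X_0,X_j),\quad \sigma^2=\nabla'\Sigma\nabla,\quad b_0=\nabla'\Gamma\nabla .
$$

In Cases 1–4 the constants in (1.1) are

$$B_0=\operatorname{tr}(A\Gamma),\qquad V_0=\tfrac43\operatorname{tr}\{(A\Sigma)^2\}.$$

Here $A=\nabla\nabla'$ in Case 1, and $A$ is half the Hessian of $H$ at $\mu$ in Case 2. In Cases 3 and 4, $A=\psi'(\sigma^2)\nabla\nabla'$, with $\psi(s)=\Phi(x_0/\sqrt s)$ and $\psi(s)=\sqrt s\,\Phi^{-1}(u_0)$, respectively.

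In Case 5, let $\chi(i,j)$ be the joint cumulant of $X_0,X_i,X_j$, and let $c_x=(1-x^2)\Phi'(x)/6$. Put

$$\chi_0=\sum_{i,j}\chi(i,j),\qquad \chi_1=\sum_{i,j}\{\max(0,i,j)-\min(0,i,j)\}\chi(i,j).$$

Then $B_0=c_{x_0}\sigma^{-3}\{\chi_1-3\chi_0b_0/(2\sigma^2)\}$ and $V_0=3c_{x_0}^2$.

**Condition S.** $\sigma^2>0$, $B_0\neq0$ and $V_0>0$.

**Condition E.** For every $p$, the distribution function of $T_n/\sqrt{\operatorname{Var}T_n}$ is uniformly within $O(n^{-p})$ of its formal Edgeworth expansion of sufficiently high order.

Conditions D, M and S are assumed throughout. Condition E is assumed only in Case 5; Götze and Hipp [9] give sufficient conditions for it. No Cramér-type condition is needed in Cases 1–4.

### 3.2. Main results

Let $\nu=(r+2)/2$. For a standard Brownian motion $W$, define

$$
I(t)=I_r(t)=\sqrt{(r+1)(r+2)}\int_0^t(t-u)u^{(r-1)/2}\,dW(u).\tag{3.1}
$$

Thus $I_1(t)=\sqrt6\int_0^tW(u)\,du$. The process $I$ is continuously differentiable and self-similar with index $\nu$, and

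$$
\operatorname{Cov}\{I(s),I(t)\}=r^{-1}s^{r+1}\{(r+2)t-rs\},\qquad s\le t.\tag{3.2}
$$

Write $e_n(\ell)=n^a\{\hat\varphi_n(\ell)-\varphi_n\}$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

**Theorem 1.** *There is $\delta>0$ such that, for each $n$, the data and $W$ can be defined on one probability space so that, w.o.p.,*

$$
\Big|\frac{\ell\,e_n(\ell)}{B_0}+1-I(t)\Big|\le n^{-\delta}(1+t^\nu)\tag{3.3}
$$

*for all real $t$ with $\ell=\lfloor t\ell_n^0\rfloor\in\mathcal L_n$.*

The approximation covers a polynomial range of $t$ and fails only with negligible probability. Both features are needed, since the best MSE is governed by an event of polynomially small probability.

**Corollary 1.** *Relation (1.1) holds uniformly on $\mathcal L_n$. If a selector $\hat\ell$ satisfies $\hat\ell/\ell_n^{\rm opt}\to1$ in probability, then*

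$$
\ell_n^0e_n(\hat\ell)\xrightarrow{d}N(-B_0,\,2B_0^2/r),\qquad \liminf_{n\to\infty}\frac{\mathrm E\{\hat\varphi_n(\hat\ell)-\varphi_n\}^2}{\mathrm{MSE}_n(\ell_n^{\rm opt})}\ge1 .
$$

## 4. Results on the best possible MSE

Define the persistence probability

$$p_r(\Lambda)=P\{I_r(t)\le1\text{ for }0\le t\le\Lambda\}.$$

It is known that $p_1(\Lambda)\asymp\Lambda^{-1/4}$ for $\Lambda\ge1$ [8, 25, 13]. Lemma 4 below shows that $p_2(\Lambda)=\Lambda^{-\vartheta+o(1)}$ for a constant $\vartheta\in[1/3,1/2]$.

**Theorem 2.** *If $\gamma<\gamma_0$, then*

$$
\mathcal R_n\asymp\mathrm{MSE}_n(\ell_n^{\rm opt})\;p_r(\Lambda_n).
$$

*Consequently,*

$$
\mathcal R_n\asymp n^{-(7+3\gamma)/12}\ \text{ in Cases 1–4},\qquad \mathcal R_n=n^{-3/2-\vartheta(\gamma-1/4)+o(1)}\ \text{ in Case 5}.
$$

*The lower bounds hold for every $\gamma<1$.*

**Remark 1.** By (3.3), the bootstrap error changes sign when $I$ reaches level $1$. If this happens within $\mathcal L_n$, some block length has a very small error. Otherwise the least error is typically of the usual order. For $r=1$, the second alternative contributes $n^{-2/3}(n^{\gamma-1/3})^{-1/4}$ to the risk, which is the order in (1.3).

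## 5. Results on the crossing method

**Theorem 3.** *Let $\gamma<\gamma_0$ and $J\ge3$, and let $\varepsilon>0$ be arbitrary.*

(i) $\mathrm E\{\hat\varphi_n(\hat\ell_n)-\varphi_n\}^2/\mathcal R_n\to1$.

(ii) $\hat\ell_n/\ell_n^{\rm opt}\xrightarrow{d}\tau\equiv\inf\{t:I(t)=1\}$.

(iii) *In Cases 1–4,*
$$\hat\varphi_n(\hat\ell_n)-\varphi_n=O_p(n^{-J/(2J+1)+\varepsilon}).$$
*In Case 5 with $J\ge4$, the error is $O_p(n^{-7/8+\varepsilon})$.*

(iv) *If $\hat\ell_n$ is computed for Case 1 and the MBB is run with this block length, then*
$$
\sup_x|P_*(T_n^*\le x)-P(T_n\le x)|=O_p(n^{-J/(2J+1)+\varepsilon}).
$$

Part (i) says that knowing $\varphi_n$ would give no first-order advantage in choosing the block length. Parts (iii) and (iv) show that, for large $J$, the typical error in Cases 1–4 is close to the parametric order $n^{-1/2}$.

**Remark 2.** The selected length has the classical order $n^{1/(r+2)}$, but it remains random in the limit. For $r=1$, the tail $P(\tau>t)$ is of order $t^{-1/4}$. By Corollary 1 and Theorem 3(i), no selector of optimal MSE order can be consistent for $\ell_n^{\rm opt}$.

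## 6. Comparison with existing selectors and concluding remarks

Table 1 summarizes the results for variance estimation. The four existing methods differ in how quickly they approach $\ell_n^{\rm opt}$, but Corollary 1 gives their bootstrap estimators the same limit law. The crossing method is general and has a faster rate. When $\gamma>13/15$, its MSE is also of smaller order than the $n^{-4/5}$ of the tapered block bootstrap at its optimal deterministic length [20].

**Table 1.** Accuracy of the MBB variance estimator.

| Block length | MSE | Error in probability |
|---|---|---|
| $\ell_n^{\rm opt}$ | $\asymp n^{-2/3}$ | exact order $n^{-1/3}$ |
| HHJ, NPPI, BK, PW (consistently tuned) | at least order $n^{-2/3}$ | exact order $n^{-1/3}$ |
| Crossing | $\asymp n^{-(7+3\gamma)/12}$ | $O_p(n^{-J/(2J+1)+\varepsilon})$ |
| Best possible in $\mathcal L_n$ | $\asymp n^{-(7+3\gamma)/12}$ | |

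If only a single number is wanted, the pilot (2.1) has a smaller MSE still. It is a signed combination, however, so it can give a negative variance or a non-monotone distribution function, and it supplies no resamples. Theorem 3(iv) transfers the accuracy of one extrapolated number to an entire MBB distribution. Theorem 2 shows that, in mean square, no choice of block length can make this transfer complete.

The results have some limitations. Condition M is stronger than the polynomial mixing and finite moment conditions of [19]. Block lengths comparable to $n$ are excluded, and Monte Carlo error is ignored. We do not claim that the values $\gamma_0<1$ or the exponent $7/8$ are sharp. All statements are asymptotic, and the gain $\Lambda_n^{-1/4}$ in MSE develops slowly with $n$.

## 7. Additional results and proofs

Below, $C$ and $c$ are positive constants that may change from line to line, $\|\cdot\|_p$ is the $L^p$ norm, and $\ell^0=\ell_n^0$. We write $\zeta\prec y$, or $\zeta=O_\prec(y)$, if for each $\varepsilon>0$ we have $|\zeta|\le n^\varepsilon y$ w.o.p., simultaneously for all $\ell\in\mathcal L_n$. By Markov's inequality and a union bound, this holds if $\|\zeta\|_p\le C_py$ for every $p$.

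Since $\max_\ell|e_n(\ell)|\le n^C(1+\max_{t\le n}|X_t|)^C$, events of negligible probability contribute negligibly to the expectations below. We discard them without further comment. Lemmas 1 and 2 hold for arbitrarily small $\kappa$, so they also cover the pilot lengths.

### 7.1. Expansion of the bootstrap estimators

Let $U_{i,\ell}=\ell^{-1/2}\sum_{t=i}^{i+\ell-1}(X_t-\mu)$. We use two standard consequences of Condition M [7, Sections 1.2 and 1.4].

First, the covariance inequality, applied at the largest gap between the indices, shows that joint cumulants of $X_{t_1},\dots,X_{t_j}$ decay exponentially in $\max t_i-\min t_i$. Hence a joint cumulant of order at least two of sums over intervals is at most $C$ times the length of the shortest interval. In particular, $\|U_{1,\ell}\|_p\le C_p$. Also,

$$
\mathrm EU_{1,\ell}U_{1,\ell}'=\Sigma-\Gamma/\ell+O(e^{-c\ell}),\qquad \ell^{1/2}\mathrm EU_{1,\ell}^3=\chi_0-\chi_1/\ell+O(e^{-c\ell}),\tag{7.1}
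$$

the latter in Case 5.

Second, a sum of $m$ centered terms of a geometrically mixing sequence has $L^p$ norm at most $C_p\sqrt m$ times their largest $L^{2p}$ norm. Let $\zeta_i$ be a centered function of $X_i,\dots,X_{i+\ell-1}$, and let $\mathcal I$ meet at most $m$ of the intervals $(j\ell,(j+1)\ell]$. Grouping the terms by interval gives

$$
\Big\|\sum_{i\in\mathcal I}\zeta_i\Big\|_p\le C_p\,\ell\sqrt m\,\max_i\|\zeta_i\|_{2p}.\tag{7.2}
$$

For a polynomial $g$, put $Q_g(\ell)=N^{-1}\sum_{i=1}^N\{g(U_{i,\ell})-\mathrm Eg(U_{1,\ell})\}$.

**Lemma 1.** *We have $Q_g(\ell)\prec(\ell/n)^{1/2}$. For $\ell\le\ell'\le2\ell$, we have $Q_g(\ell')-Q_g(\ell)\prec\{(\ell'-\ell)/n\}^{1/2}$.*

*Proof.* The first bound follows from (7.2). For the second, note that $\|U_{i,\ell'}-U_{i,\ell}\|_p\le C_p\{(\ell'-\ell)/\ell\}^{1/2}$, and that the same bound holds after applying $g$. Apply (7.2) to the differences for $i\le n-\ell'+1$. The remaining terms and the change of divisor contribute $O\{(\ell'-\ell)/n\}$ in $L^p$. ∎

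From now on, let

$$
g(u)=u'Au-\operatorname{tr}(A\Sigma)\ \text{ in Cases 1–4},\qquad g(u)=c_{x_0}\sigma^{-3}(u^3-3\sigma^2u)\ \text{ in Case 5}.
$$

Let $\bar U$ and $\hat\Sigma$ be the mean and covariance matrix of the empirical distribution of $U_{1,\ell},\dots,U_{N,\ell}$. Put

$$\hat s^2=\nabla'\hat\Sigma\nabla,\qquad \rho_n(\ell)=\ell^{r/2}n^{-1/2}\{\ell^{-1/2}+(\ell/n)^{1/2}\}.$$

**Lemma 2.** (i) *There is a function $\beta$, smooth near $0$, with $\beta(0)=0$ and $\beta'(0)=-B_0$, such that*

$$
e_n(\ell)=\beta(1/\ell)+\ell^{(r-1)/2}Q_g(\ell)+O_\prec(\rho_n(\ell)).\tag{7.3}
$$

(ii) *The increment $\Delta_n(\ell)=|e_n(\ell)-e_n(\ell-1)|$ satisfies $\Delta_n(\ell)\prec\ell^{-2}+\rho_n(\ell)$. In Cases 1 and 2, $\Delta_n(\ell)\prec\ell^{-2}+n^{-1/2}$.*

(iii) *We have*
$$\sup_x|P_*(T_n^*\le x)-\Phi(x/\hat s)|\prec n^{-1/2}+\ell/n,\qquad \sup_x|P(T_n\le x)-\Phi(x/\sigma)|\prec n^{-1/2}.$$

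*Proof. Step 1: linearization.* By Lemma 1, $\bar U\prec(\ell/n)^{1/2}$, so $\mathrm E_*\bar X_n^*-\mu=\ell^{-1/2}\bar U\prec n^{-1/2}$. The vector $U^*=\sqrt{n_1}(\bar X_n^*-\mathrm E_*\bar X_n^*)$ is a normalized sum of $k$ independent draws from the $U_{i,\ell}-\bar U$. Hence it has covariance $\hat\Sigma$, and $\mathrm E_*|U^*|^p\prec1$ for each $p$. Taylor's formula and Condition D give

$$
(\mathrm E_*|T_n^*-\nabla'U^*|^p)^{1/p}\prec n^{-1/2},\qquad \|T_n-\nabla'U_{1,n}\|_p=O(n^{-1/2}).\tag{7.4}
$$

Using (7.4) in Case 1, and one more Taylor term in Case 2, we obtain

$$
e_n(\ell)=\operatorname{tr}\{A(\hat\Sigma-\Sigma)\}+O_\prec(n^{-1/2})=-B_0/\ell+Q_g(\ell)-\bar U'A\bar U+O_\prec(n^{-1/2}).
$$

By Lemma 1, $\bar U'A\bar U\prec\ell/n$, and the increments of $Q_g$ and $\bar U$ are $O_\prec(n^{-1/2})$. This proves (i) and (ii) in these two cases.

*Step 2: characteristic functions.* Let $f_\ell$ be the characteristic function of $\nabla'U_{1,\ell}$. Tikhomirov's theorem [26] states that, under geometric strong mixing, finite third moments and $\sigma>0$, the Kolmogorov distance of this variable from $N(0,\sigma^2)$ is $O(\ell^{-1/2}\log^2\ell)$. As all moments are bounded, the $L^1$ distance between the two distribution functions is $O(\ell^{-1/2+\varepsilon})$ for each $\varepsilon>0$. Integration by parts gives

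$$
\sup_{|u|\le R}|f_\ell(u)-e^{-\sigma^2u^2/2}|\to0,\qquad R=\ell^{1/2-2\varepsilon}.\tag{7.5}
$$

Under Condition E, the same argument applies to an Edgeworth expansion with error $O(\ell^{-2-1/\kappa})$. Its Fourier transform tends uniformly to the normal one, so (7.5) then holds with $R=n$.

The empirical characteristic function of the $\nabla'U_{i,\ell}$ is within $O_\prec\{(\ell/n)^{1/2}\}$ of $f_\ell$, uniformly on $|u|\le n$. To see this, apply (7.2) on a grid of mesh $1/n$, and use the Lipschitz constant $N^{-1}\sum_i|\nabla'U_{i,\ell}|\prec1$.

*Step 3: bootstrap expansion.* Let $Z$ be a uniform draw from the values $\nabla'(U_{i,\ell}-\bar U)/\hat s$, with third and fourth cumulants $\hat\chi_3$ and $\hat\chi_4$. By Lemma 1 and the cumulant bounds, w.o.p. $\sigma^2/2\le\hat s^2\le2\sigma^2$ and $\mathrm E_*Z^6\le C$. Moreover,

$$
\hat\chi_3\prec\ell^{-1/2}+(\ell/n)^{1/2},\qquad \hat\chi_4\prec\ell^{-1}+(\ell/n)^{1/2}.
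$$

For $|u|\le c\sqrt k$, the characteristic function of a normalized sum of $k$ copies of $Z$ is within $Ck^{-3/2}|u|e^{-cu^2}$ of the transform of its two-term Edgeworth expansion [22, Chapter VI]. For $c\sqrt k\le|u|\le\sigma R\sqrt k/2$, Step 2 bounds it by $e^{-c'k}$ w.o.p., for some $c'>0$. This is negligible, since $k\ge n^{1-\gamma}/2$. Esseen's smoothing inequality therefore gives, w.o.p.,

$$
\sup_x\big|P_*(\nabla'U^*/\hat s\le x)-\Phi(x)-k^{-1/2}\hat\chi_3c_x\big|\le C\Big(\frac{|\hat\chi_4|+\hat\chi_3^2}{k}+\frac1{k^{3/2}}+\frac1{R\sqrt k}\Big).\tag{7.6}
$$

Since $\varepsilon$ in (7.5) is arbitrary, the distance from $\Phi$ is $O_\prec(n^{-1/2}+\ell/n)$. Combining this bound and Tikhomirov's theorem with (7.4) and Markov's inequality proves (iii).

*Step 4: Cases 3–5.* In Cases 3 and 4, part (iii) gives $e_n(\ell)=\psi(\hat s^2)-\psi(\sigma^2)+O_\prec(\rho_n(\ell))$. Expanding $\psi$ about $\sigma^2-b_0/\ell$ yields (7.3), with $\beta(y)=\psi(\sigma^2-b_0y)-\psi(\sigma^2)$.

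In Case 5, we have $(n/k)^{1/2}=\ell^{1/2}\{1+O(\ell/n)\}$. Condition E and (7.6), with $R=n$, give

$$e_n(\ell)=c_{x_0}(\ell^{1/2}\hat\chi_3-\chi_0\sigma^{-3})+O_\prec(\rho_n(\ell)).$$

By Lemma 1, $\hat s^2=\sigma^2-b_0/\ell+O_\prec\{(\ell/n)^{1/2}\}$. Expanding the third central moment in raw moments gives

$$
\hat s^3\hat\chi_3=\mathrm EU_{1,\ell}^3+Q_{u^3-3\sigma^2u}(\ell)+O_\prec\big((\ell n)^{-1/2}+\ell/n\big).
$$

With (7.1), this yields (7.3) for

$$\beta(y)=c_{x_0}\{(\chi_0-\chi_1y)(\sigma^2-b_0y)^{-3/2}-\chi_0\sigma^{-3}\}.$$

In all three cases, (ii) follows from (7.3) and Lemma 1. ∎

### 7.2. Strong approximation

Put $S_n(\ell)=(n/\ell)^{1/2}Q_g(\ell)$ and $\eta=\min(\kappa,1-\gamma)/100$.

**Lemma 3.** *The data and $W$ can be coupled so that*

$$S_n(\ell)-(rV_0/2)^{1/2}\ell^{-\nu}I(\ell)\prec n^{-\eta/2}.$$

*Proof. Step 1: covariances.* Let $\ell\le\ell'$. Write $C_j=\operatorname{Cov}\{g(U_{1,\ell}),g(U_{1+j,\ell'})\}$, and let $\omega_j$ be the number of indices common to the two blocks. If $|j|>2\ell'$, then $|C_j|\le Ce^{-c|j|}$.

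For the other $j$, expand $C_j$ into products of cumulants. Each product contains a *mixed* cumulant, involving both blocks. A mixed cumulant of order $i$ is $O\{(\ell/\ell')^{1/2}\ell^{-(i-2)/2}\}$. An unmixed cumulant of order $i\ge2$ is $O(\ell^{-(i-2)/2})$, and those of order one vanish. Hence the products containing a cumulant of order three or more total $O(\ell'^{-1/2})$.

The remaining products form the covariance for Gaussian vectors with the same second moments. The two covariance matrices are $\Sigma+O(\ell^{-1})$, and the cross-covariance is $\{\omega_j\Sigma+O(1)\}(\ell\ell')^{-1/2}$. Dropping these error terms changes the result by $O\{(\ell\ell')^{-1/2}\}$.

Under $N(0,\Sigma)$, the polynomial $g$ lies in the Wiener chaos of order $r+1$ and has variance $v=(r+2)V_0/2$. Therefore

$$
C_j=v\{\omega_j/(\ell\ell')^{1/2}\}^{r+1}+O(\ell'^{-1/2}),\qquad |C_j|\le C(\ell/\ell')^{1/2}.
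$$

Now $\sum_j\omega_j^{r+1}=(\ell'-\ell)\ell^{r+1}+2\ell^{r+2}/(r+2)+O(\ell^{r+1})$. Comparison with (3.2) gives

$$
(\ell\ell')^{-1/2}\sum_jC_j=\frac{rV_0}2\operatorname{Cov}\{\ell^{-\nu}I(\ell),\ell'^{-\nu}I(\ell')\}+O(\ell^{-1/2}).\tag{7.7}
$$

We also have $\sum_j|C_j|\le C(\ell\ell')^{1/2}$ and $\sum_j|jC_j|\le C\ell'(\ell\ell')^{1/2}$.

*Step 2: reduction to a grid.* Choose $q\le n^{2\eta}$ points of $\mathcal L_n$ such that every $\ell'\in\mathcal L_n$ lies in $[\ell,\ell(1+n^{-\eta})]$ for some grid point $\ell$. On such an interval, $S_n$ varies by $O_\prec(n^{-\eta/2})$, by Lemma 1. The process $t^{-\nu}I(t)$ varies by $O_\prec(n^{-\eta})$, by self-similarity and the Gaussian tail of $\sup_{[0,2]}|I'|$. It therefore suffices to treat the grid.

*Step 3: independent blocks.* Let $b=\lceil n^{(1+\gamma)/2}\rceil$, so that $L_n/b+b/n=O(n^{-50\eta})$. Starting at $1$, place $m=\lfloor(n-L_n)/(b+2L_n)\rfloor$ intervals $\mathcal B_s$ of length $b$, separated by gaps of length $2L_n$. Let $V_s\in\mathbb R^q$ have coordinates

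$$(n\ell)^{-1/2}\sum_{i\in\mathcal B_s}\{g(U_{i,\ell})-\mathrm Eg(U_{1,\ell})\},$$

as $\ell$ runs over the grid. By (7.2), each coordinate of $\sum_sV_s$ differs from $S_n(\ell)$ by $O_\prec(n^{-25\eta})$, and $\|V_s\|_p\le C_p(qb/n)^{1/2}\le C_pn^{-24\eta}$.

The entries of $m\operatorname{Var}(V_1)$ are $mn^{-1}(\ell\ell')^{-1/2}\sum_j(b-|j|)_+C_j$. By Step 1, they differ by $O(n^{-50\eta})$ from the main term in (7.7).

Replace $V_s$ by zero if $|V_s|>n^{-23\eta}$, round to the lattice $n^{-2}\mathbb Z^q$, and center. Call the result $V_s'$. Then $\|V_s-V_s'\|_p\le C_pn^{-2}\sqrt q$, which does not affect the preceding estimates.

Each $V_s'$ takes at most $(Cn^2)^q$ values, and the observations used by different $V_s'$ are at least $L_n$ apart. Sum the mixing inequality over the values of $V_s'$, and then over $s$. The joint law of the $V_s'$ is then seen to be within total variation distance $m(Cn^2)^q\alpha(L_n)$ of the product law. This is negligible because $2\eta<\gamma$. We may thus couple the $V_s'$ with independent copies that equal them w.o.p.

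*Step 4: Gaussian coupling.* We use Zaitsev's inequality [27] in the form [3, (1.1)]. Let $Y$ be a sum of independent centered vectors in $\mathbb R^q$, each of norm at most $B$. For each $y>0$, it can be coupled with a centered Gaussian vector $G$ of the same covariance so that

$$P(|Y-G|>y)\le C_1q^2\exp\{-C_2y/(q^2B)\},$$

where $C_1,C_2$ are universal. With $B=Cn^{-23\eta}$ and $y=n^{-\eta}$, this probability is negligible.

The covariance of $G$ differs from the target covariance by $O(qn^{-50\eta})=O(n^{-48\eta})$ in operator norm. Their square roots therefore differ by $O(n^{-24\eta})$. Applying both square roots to one standard normal vector couples the two Gaussian vectors within $O_\prec(n^{-23\eta})$. Finally, glue the couplings together and generate $W$ conditionally on the values of $I$ on the grid. ∎

**Proof of Theorem 1.** Multiply (7.3) by $\ell/B_0$. The first term becomes $-1+O(n^{-\kappa})$. Since $\ell^\nu n^{-1/2}\asymp t^\nu$, the remainder is $O_\prec(t^\nu n^{-50\eta})$.

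The second term is $\ell^\nu n^{-1/2}S_n(\ell)/B_0$. By (1.2), $\{rV_0/(2n)\}^{1/2}=|B_0|(\ell^0)^{-\nu}$. Lemma 3 and its Step 2 show that this term equals

$$\operatorname{sgn}(B_0)(\ell^0)^{-\nu}I(t\ell^0)+O_\prec(t^\nu n^{-\eta/2}),$$

uniformly in real $t$. The leading process is again of the form (3.1). This proves (3.3) with $\delta=\eta/4$. ∎

**Proof of Corollary 1.** Take $L^2$ norms in (3.3) and use $\mathrm E\{I(t)-1\}^2=1+2t^{r+2}/r$. This gives (1.1) uniformly, and hence $\ell_n^{\rm opt}/\ell^0\to1$. The limit law follows from (3.3) and the continuity of $I$ at $1$. Fatou's lemma gives the last assertion. ∎

### 7.3. Persistence probabilities

Let $K_s(t)$, $t\ge s$, be the integral (3.1) taken over $[s,t]$ instead of $[0,t]$. Put $M=\sup_{[0,1]}|I'|$. Then $M$ has Gaussian tails and is independent of $K_1$. For $t\ge1$,

$$
I(t)=I(1)+(t-1)I'(1)+K_1(t),\qquad |I(t)-K_1(t)|\le Mt.\tag{7.8}
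$$

Define

$$\pi(y,\Lambda)=P\{K_1(t)\le yt\text{ on }[1,\Lambda]\},\qquad \mathcal A_\Lambda=\{f:f(t)\le(1-t)/2\text{ on }[0,\Lambda]\}.$$

**Lemma 4.** *Uniformly in $y,\Lambda,\Lambda'\ge1$:*

(i) $\pi(y,\Lambda)\le C^y\pi(1,\Lambda)$;

(ii) $P(I\in\mathcal A_\Lambda)\asymp\pi(1,\Lambda)\asymp p_r(\Lambda)$;

(iii) $p_r(\Lambda\Lambda')\ge c\,p_r(\Lambda)p_r(\Lambda')$;

(iv) $c\Lambda^{-1/2}\le p_2(\Lambda)\le C\Lambda^{-1/3}$.

*In particular, $\vartheta=-\lim_{\Lambda\to\infty}\log p_2(\Lambda)/\log\Lambda$ exists and lies in $[1/3,1/2]$.*

*Proof.* (i) Consider the event that $K_1(t)\le t$ on $[1,2]$, $K_1(2)\le-2^{\nu+1}$ and $K_1'(2)\le-2^\nu$. It has positive probability, because $K_1'$ is a time-changed Brownian motion and so has full support. The event is independent of $K_2$, and on it $K_1(t)\le K_2(t)-2^\nu t$ for $t\ge2$. Since $K_2(2\,\cdot)$ has the law of $2^\nu K_1$,

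$$
\pi(1,\Lambda)\ge\pi(1,2\Lambda)\ge c\,P\{K_2(t)\le2^\nu t\text{ on }[2,2\Lambda]\}=c\,\pi(2,\Lambda).
$$

Gaussian measures are log-concave, so the increasing function $y\mapsto\log\pi(y,\Lambda)$ is concave. This proves (i).

(ii) With positive probability, $I\in\mathcal A_1$, $I(1)\le-2$ and $I'(1)\le-2$. By (7.8) and independence,

$$c\,\pi(1,\Lambda)\le P(I\in\mathcal A_\Lambda)\le p_r(\Lambda).$$

Conversely, (7.8) and (i) give $p_r(\Lambda)\le\mathrm E\pi(1+M,\Lambda)\le C\pi(1,\Lambda)$.

(iii) The covariances (3.2) are non-negative. Slepian's inequality and self-similarity give

$$
p_r(\Lambda\Lambda')\ge p_r(\Lambda)\,P\{I\le0\text{ on }[1,\Lambda']\}\ge p_r(\Lambda)\,P(I\in\mathcal A_{\Lambda'}).\tag{7.9}
$$

Now apply (ii).

(iv) By (3.2), the correlation of $I_r(t)$ and $I_r(te^s)$, $s\ge0$, is

$$\varrho_r(s)=\tfrac12\{(r+2)e^{-rs/2}-re^{-(r+2)s/2}\}.$$

We have $\varrho_2(s)-\varrho_1(2s)=\tfrac12e^{-s}(1-e^{-s})^2\ge0$. Also,

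$$\varrho_1(4s/3)-\varrho_2(s)=\tfrac32e^{-2s/3}+\tfrac12e^{-2s}-2e^{-s}\ge0$$

by the weighted arithmetic–geometric mean inequality. The variables $I_2(t)$ and $I_1(t^{4/3})/\sqrt2$ both have variance $t^4$. Slepian's inequality therefore yields

$$p_2(\Lambda)\le P\{I_1\le\sqrt2\text{ on }[0,\Lambda^{4/3}]\}\le C\Lambda^{-1/3}.$$

By (7.9), Slepian's inequality and (ii),

$$p_2(\Lambda)\ge c\,P\{I_2\le0\text{ on }[1,\Lambda]\}\ge c\,P\{I_1\le0\text{ on }[1,\Lambda^2]\}\ge c\,p_1(\Lambda^2)\ge c\Lambda^{-1/2}.$$

The limit $\vartheta$ exists by (iii) and Fekete's lemma. ∎

### 7.4. Proofs of Theorems 2 and 3

*Step 1: the pilot.* Put $\tilde e_n=n^a(\tilde\varphi_n-\varphi_n)$. The weights in (2.1) annihilate the Taylor terms of $\beta$ of order less than $J$. Hence (7.3) and Lemma 1 give

$$
\tilde e_n\prec\ell_1^{-J}+\ell_1^{r/2}n^{-1/2}\le Cn^{-1/2+r/(4J+2)}.\tag{7.10}
$$

As $J\ge3$, it follows that $(\ell^0\tilde e_n)^2\prec n^{-4/21}$ when $r=1$, and $(\ell^0\tilde e_n)^2\prec n^{-3/14}$ when $r=2$. On the other hand, $p_1(\Lambda_n)\ge cn^{-1/6}$, and $p_2(\Lambda_n)\ge cn^{-1/8}$ if $\gamma<1/2$. Therefore, for $\gamma<\gamma_0$,

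$$
\mathrm E(\ell^0\tilde e_n)^2=o\{p_r(\Lambda_n)\}.\tag{7.11}
$$

Since $t\le1+t^\nu$, we may decrease $\delta$ so that (3.3) holds for $n^aD_n=e_n-\tilde e_n$ as well as for $e_n$. Put $\varepsilon_n=n^{-\delta}$.

*Step 2: a change of measure.* Let $h(t)=\varepsilon_n\{t^\nu-1-\nu(t-1)\}$ for $t\ge1$, and $h(t)=0$ for $t<1$. Since $\nu\le2$,

$$
\varepsilon_n(1+t^\nu)\le h(t)+2\varepsilon_n(1+t).\tag{7.12}
$$

Adding $\pm h$ to $I$ or $K_1$ on $[1,\Lambda_n]$ amounts to adding a drift $\pm C\varepsilon_nu^{-1/2}$ to $W$ on that interval. The $L^2$ norm of this drift is $s_n=O(\varepsilon_n\sqrt{\log n})$.

The Cameron–Martin density is $\exp(\pm s_n\xi-s_n^2/2)$, with $\xi$ standard normal. For large $n$, it lies in $[1/2,2]$ unless $|\xi|>\log n$, an event of negligible probability under both laws. Thus the shift changes the probability of any set of paths by at most a factor of $2$, up to a negligible term that does not depend on the set. Such terms are absorbed below, since $p_r(\Lambda_n)\ge cn^{-1/2}$.

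*Step 3: the lower bound.* Let $e_n^\circ=\min_{\ell\in\mathcal L_n}|e_n(\ell)|$. Suppose that (3.3) holds and $I+h\in\mathcal A_{\Lambda_n}$. For $\ell\in\mathcal L_n$ and $t=\ell/\ell^0$, (7.12) gives, for large $n$,

$$
-\ell e_n(\ell)/B_0\ge(1+t)/2-2\varepsilon_n(1+t)\ge t/4 .
$$

Hence $\ell^0e_n^\circ\ge|B_0|/4$. By Step 2 and Lemma 4(ii),

$$
\mathrm E(\ell^0e_n^\circ)^2\ge c\,p_r(\Lambda_n).\tag{7.13}
$$

This step applies for every $\gamma<1$.

*Step 4: late crossings.* Let $\mathcal C_n$ be the event that the set in (2.2) is non-empty. Put $\hat t=\hat\ell_n/\ell^0$ on $\mathcal C_n$, and $\hat t=\infty$ otherwise.

We have $|I(t)|\le Mt$ for $t\le1$, and $M\prec1$. So (3.3) shows that, w.o.p., $-D_n(\ell)/B_0>0$ for all $\ell\in\mathcal L_n$ up to $\max\{\ell_-,(\ell^0)^{3/4}\}$. In particular, $\hat\ell_n$ exceeds this maximum on $\mathcal C_n$.

Let $1\le\Lambda\le\Lambda_n$. If $\hat t>\Lambda$, then $-D_n(\lfloor t\ell^0\rfloor)/B_0>0$ for all $t\in[1,\Lambda]$. By (3.3) and (7.12), this implies $I(t)-h(t)\le2t$ on $[1,\Lambda]$ for large $n$. By (7.8), it implies $K_1(t)-h(t)\le(2+M)t$ there. Conditioning on $M$, and using Step 2 and Lemma 4(i)–(ii), we obtain

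$$
\mathrm E\big[(1+M)^2;\ \hat t>\Lambda\big]\le C\,\mathrm E\big[(1+M)^2C^{2+M}\big]\,p_r(\Lambda)\le Cp_r(\Lambda).\tag{7.14}
$$

Taking $t=1$ in (3.3) gives $\ell^0e_n^\circ\le C(1+M)$ w.o.p. Hence

$$
\mathrm E\big[(\ell^0e_n^\circ)^2;\ \mathcal C_n^c\big]\le Cp_r(\Lambda_n).\tag{7.15}
$$

*Step 5: the error at a crossing.* We claim that, for $\gamma<\gamma_0$,

$$
\mathrm E\big[\{\ell^0\Delta_n(\hat\ell_n)\}^2;\ \mathcal C_n\big]=o\{p_r(\Lambda_n)\}.\tag{7.16}
$$

On $\mathcal C_n$, Step 4 gives $\ell^0\hat\ell_n^{-2}\le(\ell^0)^{-1/2}$. In Cases 1 and 2, Lemma 2(ii) then gives $\{\ell^0\Delta_n(\hat\ell_n)\}^2\prec n^{-1/3}$, which suffices.

In Cases 3–5, $\gamma_0=2/(r+2)$, so $\Lambda_n/\ell^0=O(n^{\gamma-\gamma_0})$. Using $n\asymp(\ell^0)^{r+2}$ in Lemma 2(ii), we get on $\mathcal C_n$

$$
\{\ell^0\Delta_n(\hat\ell_n)\}^2\prec\frac{1+\hat t^{\,r-1}}{\ell^0}+\Big(\frac{\hat t}{\ell^0}\Big)^{r+1}\le C\,\frac{1+\hat t}{\ell^0}.\tag{7.17}
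$$

Lemma 4(iii) and the bound $p_r(\Lambda)\ge c\Lambda^{-1/2}$ imply $p_r(\Lambda)\le Cp_r(\Lambda_n)(\Lambda_n/\Lambda)^{1/2}$ for $1\le\Lambda\le\Lambda_n$. By (7.14),

$$
\mathrm E[1+\hat t;\ \mathcal C_n]\le2+C\int_1^{\Lambda_n}p_r(\Lambda)\,d\Lambda\le C\Lambda_n\,p_r(\Lambda_n).
$$

The left side of (7.16) is therefore $O\{n^{\gamma-\gamma_0+\varepsilon}p_r(\Lambda_n)\}$ for every $\varepsilon>0$. This proves the claim.

*Step 6: Theorem 2 and Theorem 3(i).* On $\mathcal C_n$, the sign change gives $n^a|D_n(\hat\ell_n)|\le\Delta_n(\hat\ell_n)$. On $\mathcal C_n^c$, the selector minimizes $|D_n|$, so $n^a|D_n(\hat\ell_n)|\le e_n^\circ+|\tilde e_n|$. Thus

$$
e_n^\circ\le|e_n(\hat\ell_n)|\le e_n^\circ\mathbf 1_{\mathcal C_n^c}+2|\tilde e_n|+\Delta_n(\hat\ell_n)\mathbf 1_{\mathcal C_n}.\tag{7.18}
$$

Take $L^2$ norms and apply (7.11), (7.13), (7.15) and (7.16). This gives

$$\mathrm E(\ell^0e_n^\circ)^2\asymp p_r(\Lambda_n),\qquad \|e_n(\hat\ell_n)\|_2/\|e_n^\circ\|_2\to1.$$

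Since $\mathcal R_n=n^{-2a}\|e_n^\circ\|_2^2$ and $\mathrm{MSE}_n(\ell_n^{\rm opt})\asymp n^{-2a}(\ell^0)^{-2}$, both assertions follow.

*Step 7: Theorem 3(ii)–(iv).* By (7.14), $P(\mathcal C_n)\to1$ and $\hat t=O_p(1)$. For fixed $t>0$ and $0<\varepsilon<1$, (3.3) and Step 4 give

$$
P\Big(\sup_{[0,t]}I\ge1+\varepsilon\Big)-o(1)\le P(\hat t\le t)\le P\Big(\sup_{[0,t]}I\ge1-\varepsilon\Big)+o(1).
$$

By self-similarity, the outer probabilities equal $P\{\tau\le t(1\pm\varepsilon)^{-1/\nu}\}$. Letting $\varepsilon\downarrow0$ at continuity points proves (ii).

Since $\hat t=O_p(1)$, the bounds in Step 5 give $\Delta_n(\hat\ell_n)=O_p\{n^\varepsilon(\ell^0)^{-3/2}\}$. Here $(\ell^0)^{-3/2}$ is of order $n^{-1/2}$ for $r=1$ and $n^{-3/8}$ for $r=2$. Together with (7.10) and (7.18), this proves (iii).

Finally, (iii) for Case 1 and (7.4) show that $\hat s^2-\sigma^2=O_p(n^{-J/(2J+1)+\varepsilon})$ at $\ell=\hat\ell_n$. Lemma 2(iii) holds simultaneously for all block lengths, and $\hat\ell_n/n=O_p(n^{-2/3})$. This proves (iv). ∎

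## References

[1] Aurzada, F. and Dereich, S. (2013). Universality of the asymptotics of the one-sided exit problem for integrated processes. *Ann. Inst. Henri Poincaré Probab. Stat.* **49** 236–251.

[2] Aurzada, F. and Simon, T. (2012). Persistence probabilities & exponents. arXiv:1203.6554.

[3] Berthet, P. and Mason, D.M. (2006). Revisiting two strong approximation results of Dudley and Philipp. arXiv:math/0612701.

[4] Bickel, P.J. and Yahav, J.A. (1988). Richardson extrapolation and the bootstrap. *J. Amer. Statist. Assoc.* **83** 387–393.

[5] Bühlmann, P. and Künsch, H.R. (1999). Block length selection in the bootstrap for time series. *Comput. Statist. Data Anal.* **31** 295–310.

[6] Devroye, L. and Lugosi, G. (2000). Variable kernel estimates: On the impossibility of tuning the parameters. In *High Dimensional Probability II*. Birkhäuser.

[7] Doukhan, P. (1994). *Mixing: Properties and Examples*. Springer.

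[8] Goldman, M. (1971). On the first passage of the integrated Wiener process. *Ann. Math. Statist.* **42** 2150–2155.

[9] Götze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* **64** 211–239.

[10] Hall, P., Horowitz, J.L. and Jing, B.-Y. (1995). On blocking rules for the bootstrap with dependent data. *Biometrika* **82** 561–574.

[11] Hall, P. and Marron, J.S. (1987). Extent to which least-squares cross-validation minimises integrated square error in nonparametric density estimation. *Probab. Theory Related Fields* **74** 567–581.

[12] Hazelton, M.L. (1998). Bias annihilating bandwidths for kernel density estimation at a point. *Statist. Probab. Lett.* **38** 305–309.

[13] Isozaki, Y. and Watanabe, S. (1994). An asymptotic formula for the Kolmogorov diffusion and a refinement of Sinai's estimates for the integral of Brownian motion. *Proc. Japan Acad. Ser. A* **70** 271–276.

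[14] Krieger, A.M. and Pickands, J. (1981). Weak convergence and efficient density estimation at a point. *Ann. Statist.* **9** 1066–1078.

[15] Künsch, H.R. (1989). The jackknife and the bootstrap for general stationary observations. *Ann. Statist.* **17** 1217–1241.

[16] Lahiri, S.N. (2003). *Resampling Methods for Dependent Data*. Springer.

[17] Lahiri, S.N., Furukawa, K. and Lee, Y.-D. (2007). A nonparametric plug-in rule for selecting optimal block lengths for block bootstrap methods. *Stat. Methodol.* **4** 292–321.

[18] Liu, R.Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In *Exploring the Limits of Bootstrap* 225–248. Wiley.

[19] Nordman, D.J. and Lahiri, S.N. (2014). Convergence rates of empirical block length selectors for block bootstrap. *Bernoulli* **20** 958–978.

[20] Paparoditis, E. and Politis, D.N. (2001). Tapered block bootstrap. *Biometrika* **88** 1105–1119.

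[21] Patton, A., Politis, D.N. and White, H. (2009). Correction to "Automatic block-length selection for the dependent bootstrap". *Econometric Rev.* **28** 372–375.

[22] Petrov, V.V. (1975). *Sums of Independent Random Variables*. Springer.

[23] Politis, D.N. and Romano, J.P. (1995). Bias-corrected nonparametric spectral estimation. *J. Time Series Anal.* **16** 67–103.

[24] Politis, D.N. and White, H. (2004). Automatic block-length selection for the dependent bootstrap. *Econometric Rev.* **23** 53–70.

[25] Sinai, Ya.G. (1992). Distribution of some functionals of the integral of a random walk. *Theoret. Math. Phys.* **90** 219–241.

[26] Tikhomirov, A.N. (1980). On the rate of convergence in the central limit theorem for weakly dependent random variables. *Teor. Veroyatnost. i Primenen.* **25** 800–818.

[27] Zaitsev, A.Yu. (1987). Estimates of the Lévy–Prokhorov distance in the multivariate central limit theorem for random variables with finite exponential moments. *Theory Probab. Appl.* **31** 203–220.
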